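\documentclass{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{corol}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\renewcommand{\Re}{\mathop{\mathrm{Re}}}
\renewcommand{\Im}{\mathop{\mathrm{Im}}}
\DeclareMathOperator{\spec}{spec}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\dv}{div}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\Kl}{\mathcal{K}_{\mathrm{loc}}}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title{\bf A criterion for the continuity of integral kernels\\
of Schr\"odinger operators on manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
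\maketitle

\begin{abstract}
We consider magnetic Schr\"odinger operators on an arbitrary Riemannian
manifold. The vector potential $A$ is locally square integrable, the
scalar potential $U$ is locally integrable, and $U_-$ is in the local
Kato class. We give a necessary and sufficient condition for the
continuity of the heat kernel and for the continuity of the Green
function off the diagonal. In the Coulomb gauge, every point near which
$|A|^2+U_+$ is not in the Kato class must pass a Wiener test, formed
from the magnetic Neumann energies of small balls. The same condition
gives continuous kernels for other functions of the operator. The proof
rests on an energy decay estimate for local solutions.
\end{abstract}

\setcounter{section}{-1}

\section{Introduction}

A charged quantum particle on a Riemannian manifold $X$ of dimension
$\nu$ is described by the operator
\begin{equation}\label{H}
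H=-\Delta_A+U,
\end{equation}
where $-\Delta_A$ is the Bochner Laplacian with vector potential $A$ and
$U$ is a scalar potential. Point interactions, local densities of states
and heat traces all use the values of kernels of functions of $H$ at
individual points or on the diagonal. For singular potentials one
therefore needs to know when these kernels are continuous.

In $\RR^\nu$ with $A=0$, continuity for Kato class potentials is due to
Simon~\cite{Sim}. Broderix, Hundertmark and Leschke~\cite{BHL} treated
Dirichlet operators in open subsets of $\RR^\nu$, assuming that $|A|^2$,
$\dv A$ and $U_+$ are locally Kato and that $U_-$ is Kato. Some operators
which are not semibounded are covered in~\cite{BLM}, and local solutions
were studied by Kurata~\cite{Ku}. On manifolds of bounded geometry,
Br\"uning, Geyler and Pankrashkin~\cite{BGP} proved the continuity of the
heat kernel, the Green function and related kernels for smooth $A$ and
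for $U$ subject to $L^p$-conditions with $p>\nu/2$. They asked whether
the Kato class would suffice. For smooth connections on vector bundles
and Kato decomposable potentials, the continuity of the functions
$e^{-tH}\psi$ was established by G\"uneysu~\cite{Gu1,Gu2}.

All these conditions are sufficient ones, and they are not necessary.
A strong repulsive singularity can force the kernels to vanish at a
point, and so to be continuous there; see~\cite{FFT} for homogeneous
singularities. Without magnetic field both mechanisms are classical. The
relation between the Kato class and continuous positive solutions goes
back to Aizenman and Simon~\cite{AS}. The points where all solutions
vanish are described by the Wiener criterion of Dal~Maso and
Mosco~\cite{DM}, and were studied further by Orsina and Ponce~\cite{OP}.
These works depend on positivity, which a magnetic field destroys.

Here we find the exact condition. We assume only that $|A|^2$ and $U_+$
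are locally integrable and that $U_-$ is locally Kato. The manifold is
arbitrary, and $H$ is any self-adjoint realization of \eqref{H}. A gauge
transformation makes $\dv A$ smooth. Let $\mu(x,r)$ be the bottom of the
Neumann spectrum of $-\Delta_A+U_+$ in the ball $B(x,r)$, a quantity used
by Kondratiev, Maz'ya and Shubin~\cite{KMS} in their criteria for
discreteness of the spectrum. We prove that the Green function is
continuous off the diagonal \emph{if and only if, for each $x\in X$,}
\begin{equation}\label{crit}
|A|^2+U_+\ \text{\emph{is Kato near}}\ x
\qquad\text{\emph{or}}\qquad
\int_0 r\,\mu(x,r)\,dr=\infty .
\end{equation}
For semibounded $H$ the same condition is equivalent to the continuity
of the heat kernel, whose diagonal then vanishes exactly where the
integral diverges. If \eqref{crit} fails, no change of gauge restores
continuity. Thus the local hypothesis of~\cite{BHL} on $|A|^2+U_+$
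turns out to be necessary for a continuous heat kernel with positive
diagonal. Under \eqref{crit} we obtain all the continuity assertions of
the main theorem of~\cite{BGP}. We also obtain its global bounds when
$X$ has bounded geometry and $U_-$ is Kato. In particular, that theorem
does extend to the Kato class.

Our arguments are local. The main step is to construct a solution which
does not vanish at a point where the integral in \eqref{crit} converges.
We multiply a solution by the complex conjugate of an approximate
Neumann ground state. The product is gauge invariant and almost
harmonic, so Campanato's method of harmonic comparison applies to it,
with no use of positivity.

Section~\ref{sec1} fixes the setting. Local solutions are studied in
Section~\ref{sec2}, and functions of $H$ are estimated in
Section~\ref{sec3}. The main result, Theorem~\ref{main}, is stated and
proved in Section~\ref{sec4}. Section~\ref{sec5} gives examples and
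describes what is not covered.

\section{Preliminaries}\label{sec1}

\subsection{Geometry}

Let $X$ be a connected smooth Riemannian manifold without boundary,
$\nu=\dim X\ge1$. We write $d(x,y)$ for the distance, $D$ for the
diagonal of $X\times X$, $1_B$ for the indicator of a set $B$, and
$\av{f}_B$ for the mean of $f$ over $B$. A dot denotes the complex
bilinear extension of the metric. Suprema and oscillations of functions
defined almost everywhere are essential ones. Such a function is called
continuous if it has a continuous representative; this is so when its
oscillation on $B(x,\delta)$ tends to $0$ with $\delta$, for every $x$.

A ball is \emph{small} if its center lies in a given compact set $K$ and
its radius is at most a number $r_K>0$, which we decrease when needed.
Constants $C,c>0$ may depend on $K$. After rescaling to radius one, the
metrics of small balls are uniformly close to the Euclidean metric with
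their derivatives. Hence the Poincar\'e inequalities and the interior
estimates for harmonic functions hold there with uniform constants.

For a locally integrable $V$ put
\[
I(V;x,r)=\int_0^r s^{1-\nu}\int_{B(x,s)}|V(y)|\,dy\,ds .
\]
Let $B=B(x,r)$ be small, and let $\Gamma_B$ denote the Dirichlet Green
function of $-\Delta$ in $B$ and also the corresponding integral
operator. For $V\ge0$ the function $\Gamma_BV$ is defined everywhere and
is lower semicontinuous. An upper bound for it by a constant therefore
holds everywhere once it holds a.e. We have
$\Gamma_B(y,z)\le C\int_{d(y,z)}^{4r}s^{1-\nu}ds$, and the reverse
inequality holds, with another constant, if $y=x$ and $d(x,z)\le r/2$.
Integration gives the following for $V\ge0$.
\begin{description}
\item[(G1)] $\Gamma_BV(y)\le C\,I(V;y,4r)$ for $y\in B$, and
$I(V;x,r/2)\le C\,\Gamma_BV(x)$.
\item[(G2)] $\av{\Gamma_BV}_{B(x,s)}\le C\big(I(V;x,r)+r^2\av{V}_B\big)$
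for $0<s\le r$.
\end{description}
We also use the Riesz decomposition.
\begin{description}
\item[(G3)] If $h\in W^{1,2}(B)$ and $\Delta h\in L^1(B)$, then
$h=h_B-\Gamma_B\Delta h$ a.e., where $h_B$ is the harmonic function with
$h-h_B\in W^{1,2}_0(B)$. Moreover $|h_B|\le\sup_B|h|$, and
$h_B\le\sup_Bh$ for real $h$.
\end{description}

\subsection{The Kato class}

For an open set $\Omega$, the class $\Kl(\Omega)$ consists of those
$V\in L^1_\loc(\Omega)$ for which $I(V;x,r)\to0$ as $r\to0$, locally
uniformly in $x\in\Omega$. This is the usual local Kato class. It
contains $L^p_\loc$ if $p>\nu/2$ and $p\ge1$. On a manifold of bounded
geometry we write $V\in\mathcal K(X)$ if the convergence is uniform on
$X$. The next two lemmas are essentially known, cf.~\cite{AS}.

\begin{lem}\label{ground}
Let $V\ge0$ and let $B$ be a small ball with $\Gamma_BV\le1/2$. There is
$h\in W^{1,2}(B)$ with $1\le h\le2$ and $-\Delta h=Vh$, and
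\[
\int\big(V+\tfrac18|dh|^2\big)|\phi|^2\le2\int|d\phi|^2,
\qquad\phi\in W^{1,2}_0(B).
\]
\end{lem}

\begin{proof}
Put $h=\sum_{n\ge0}(\Gamma_BV)^n1$, where $V$ acts by multiplication.
Then $1\le h\le2$ and $h=1+\Gamma_B(Vh)$. The last potential has finite
energy, so $h\in W^{1,2}(B)$. For real $\phi\in C_0^\infty(B)$, testing
with $\phi^2/h$ gives
$\int V\phi^2+\int\phi^2h^{-2}|dh|^2=2\int\phi h^{-1}d\phi\cdot dh$.
Now apply Cauchy's inequality.
\end{proof}

Let $0\le V\in\Kl(X)$ and $\epsilon>0$. Applying the lemma to a multiple
of $V$ and using a partition of unity, we get
\begin{equation}\label{fb}
\int V|\phi|^2\le\epsilon\int|d\phi|^2+C_\epsilon\int|\phi|^2
\end{equation}
for $\phi\in W^{1,2}$ supported in $K$. If $\phi\in W_0^{1,2}(B)$ and
$B$ is small enough, one can take $C_\epsilon=0$.

\begin{lem}\label{pot}
Let $h\in W^{1,2}_\loc(\Omega)$ and $\Delta h\in L^1_\loc(\Omega)$.
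\begin{enumerate}
\item[$(1)$] If $\Delta h\in\Kl(\Omega)$, then $h$ is continuous.
\item[$(2)$] Let $h$ be real and locally bounded, and let
$\Delta h\ge W-V$ with $W\ge0$ and $0\le V\in\Kl(\Omega)$. Then, a.e.\ in
every small ball $B\Subset\Omega$,
\begin{equation}\label{riesz}
\Gamma_BW\le\sup\nolimits_Bh-h+\Gamma_BV .
\end{equation}
If $h$ is continuous, then $W\in\Kl(\Omega)$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) In (G3) the function $h_B$ is smooth, and by (G1) the potential is
uniformly small when $B$ is small enough.

(2) Inequality \eqref{riesz} follows from (G3). Together with (G1) it
gives $I(W;x,r/2)\le C(\osc_Bh+\sup\Gamma_BV)$ for $B=B(x,r)$.
\end{proof}

\subsection{Schr\"odinger operators and related kernels}

Throughout the paper, $A$ is a real $1$-form, $U$ is a real function,
$U_\pm=\max(\pm U,0)$, and
\begin{equation}\label{adm}
|A|^2,\ U_+\in L^1_\loc(X),\qquad U_-\in\Kl(X).
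\end{equation}
Put
\[
\nabla_Au=du+iuA,\qquad e(u)=|\nabla_Au|^2+U_+|u|^2 .
\]
Let $Q(\Omega)$ be the Hilbert space of $u\in L^2(\Omega)$ with
$\nabla_Au\in L^2$ and $U_+^{1/2}u\in L^2$, and let $Q_\loc(\Omega)$ be
its local version. We use two standard facts~\cite{LS}. First,
$|u|\in W^{1,2}_\loc$ and $|d|u||\le|\nabla_Au|$ for $u\in Q_\loc$.
Second, every compactly supported element of $Q$ is a limit in $Q$ of
smooth functions supported in a fixed compact set. Note that a locally
bounded element of $Q_\loc$ lies in $W^{1,2}_\loc$.

For $u\in Q_\loc(\Omega)$ and $f\in L^2_\loc(\Omega)$ we write
$\tau u=f$ if
\[
\int\big(\nabla_Au\cdot\overline{\nabla_A\phi}+Uu\bar\phi\big)
=\int f\bar\phi,\qquad\phi\in C_0^\infty(\Omega).
\]
By \eqref{fb} and density, any compactly supported $\phi\in Q$ may be
used here. A \emph{realization} of \eqref{H} is a self-adjoint operator
$H$ in $L^2(X)$ with $\dom H\subset Q_\loc(X)$ and $Hu=\tau u$. From now
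on $H$ is any realization. If $v\in Q(X)$ has compact support and
$\tau v\in L^2$, then $v\in\dom H^*=\dom H$. In particular, if
$\tau u=\zeta u$ near the support of a real $\chi\in C_0^\infty$, then
\begin{equation}\label{cut}
\chi u\in\dom H,\qquad
(H-\zeta)(\chi u)=-2\,d\chi\cdot\nabla_Au-u\,\Delta\chi .
\end{equation}

\begin{rem}
If the form $q(\phi)=\int(e(\phi)-U_-|\phi|^2)$ is semibounded on
$C_0^\infty(X)$, then the Friedrichs construction gives a semibounded
realization. Indeed, we may assume $q\ge\|\cdot\|_2^2$. Let $j$ be the
natural map from the $q$-completion of $C_0^\infty$ to $L^2$. For smooth
real $\chi_1,\chi_2$ with $\chi_1^2+\chi_2^2=1$ and $\supp\chi_1$
compact, we have
$\sum_kq(\chi_k\phi)=q(\phi)+\sum_k\int|d\chi_k|^2|\phi|^2$. With
\eqref{fb} this gives $\int e(\chi_1\phi)\le Cq(\phi)$. So $j$ maps
continuously into $Q_\loc$, and $\tau(jj^*f)=f$ for $f\in L^2$. Thus
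$(jj^*)^{-1}$ is a realization.
\end{rem}

A function $F\in L^1_\loc(X\times X)$ is the \emph{kernel} of a bounded
operator $T$ if
$\langle\phi,T\psi\rangle=\iint\overline{\phi(x)}F(x,y)\psi(y)\,dx\,dy$
for all bounded compactly supported $\phi,\psi$. We write
$\|T\|_{p,q}$ for the norm from $L^p$ to $L^q$. For $\zeta\in\res H$ and
$\kappa>0$, the kernel of $(H-\zeta)^{-\kappa}$ is denoted by
$G^{(\kappa)}(x,y;\zeta)$, and $G=G^{(1)}$. Here any branch of
$(\xi-\zeta)^{-\kappa}$ continuous on $\RR\setminus\{\zeta\}$ is allowed.
If $H$ is semibounded, $P(x,y;t)$ is the kernel of $e^{-tH}$. These
kernels are shown to exist in Section~\ref{sec3}.

\subsection{Kato's inequality}

Let $\tau u=f$. Testing with $\phi u(|u|^2+\epsilon^2)^{-1/2}$, where
$\phi\ge0$, and letting $\epsilon\to0$, we get Kato's inequality
\begin{equation}\label{kato}
-\Delta|u|\le U_-|u|+|f| .
\end{equation}
Testing with $\phi u$, for real $\phi$, gives
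\begin{equation}\label{sq}
\tfrac12\Delta|u|^2=e(u)-U_-|u|^2-\Re(\bar uf).
\end{equation}
For real $\chi\in C_0^\infty$, the test function $\chi^2u$ gives
\begin{equation}\label{test}
\int\chi^2\big(e(u)-U_-|u|^2\big)+2\int\chi\bar u\,\nabla_Au\cdot d\chi
=\int\chi^2\bar uf .
\end{equation}
By \eqref{fb}, it follows that
\begin{equation}\label{cacc}
\int\chi^2e(u)\le C\int\big(\chi^2+|d\chi|^2\big)|u|^2+C\int\chi^2|u|\,|f| .
\end{equation}

\subsection{Gauges, singular points, Wiener points}\label{gauge}

For real $\theta\in W^{1,2}_\loc(X)$, the operator
$e^{i\theta}He^{-i\theta}$ is a realization for the pair
$(A-d\theta,U)$. One can always choose $\theta$ so that
$\dv(A-d\theta)$ is smooth. To do so, solve $\Delta\theta_k=\dv A$ in
$W^{1,2}$ on the balls of a locally finite cover. The differences
$\theta_k-\theta_l$ are harmonic, so it suffices to glue the $\theta_k$
by a smooth partition of unity. We call $A$ \emph{normalized} if
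$\dv A\in\Kl(X)$.

The \emph{singular set} $\Sigma$ is the complement of the largest open
set on which $|A|^2+U_+$ belongs to $\Kl$. For a small ball $B=B(x,r)$
put
\[
\mu(x,r)=\inf\Big\{\int_Be(\phi):\ \phi\in C^\infty(X),\
\int_B|\phi|^2=1\Big\},\qquad
w(x,r)=\int_0^rs\,\mu(x,s)\,ds .
\]
The function $\mu(x,\cdot)$ is upper semicontinuous, hence measurable.
By density, $\int_Be(u)\ge\mu(x,r)\int_B|u|^2$ whenever $u\in Q_\loc$
near $\overline B$. It follows that $\mu$ is gauge invariant. A constant
$\phi$ gives $\mu(x,r)\le\av{|A|^2+U_+}_B$, so
\begin{equation}\label{wI}
w(x,r)\le C\,I\big(|A|^2+U_+;x,r\big).
\end{equation}
We call $x$ a \emph{Wiener point} if $w(x,r)=\infty$; this does not
depend on $r$. The set of Wiener points is denoted by $N$. By
\eqref{wI} we have $N\subset\Sigma$, and \eqref{crit} says that
$N=\Sigma$.

\section{Auxiliary results concerning local solutions}\label{sec2}

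\begin{lem}\label{sub}
Let $B=B(x,r)$ be small. If $0\le S\in W^{1,2}(B)$ and
$-\Delta S\le(U_-+r^{-2})S$, then
$\sup_{B(x,r/2)}S^2\le C\av{S^2}_B$. In particular, if $u\in Q(B)$ and
$|\tau u|\le r^{-2}|u|+M$, then
\[
\sup\nolimits_{B(x,r/2)}|u|^2\le C\big(\av{|u|^2}_B+r^4M^2\big).
\]
If $X$ has bounded geometry and $U_-\in\mathcal K(X)$, then $C$ and the
admissible radii can be chosen uniformly on $X$.
\end{lem}

\begin{proof}
Take $h$ from Lemma~\ref{ground} with $V=U_-$. That lemma shows that
$S\,dh\in L^2_\loc$, so $S/h\in W^{1,2}_\loc(B)$. For
$0\le\phi\in C_0^\infty(B)$,
\[
\int h^2\,d(S/h)\cdot d\phi=\int\big(dS\cdot d(h\phi)-dh\cdot d(S\phi)\big)
\le r^{-2}\int h^2\,(S/h)\,\phi .
\]
Since $1\le h\le2$, the function $S/h$ is a subsolution of a uniformly
elliptic equation in divergence form with bounded coefficients. The
De~Giorgi--Moser local maximum principle \cite[Theorem~8.17]{GT} bounds
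its supremum on $B(x,r/2)$ by its quadratic mean on $B$. For the second
assertion take $S=|u|+r^2M$ and use \eqref{kato}. Only the geometry of
$B$ and the condition $\Gamma_BU_-\le1/2$ were used, which gives the
last assertion.
\end{proof}

\begin{lem}\label{energy}
Let $(u_j)$ be a finite or infinite sequence in $Q_\loc(\Omega)$. Suppose
that $\rho=\sum|u_j|^2\le M^2$ and $\sum|\tau u_j|^2\le M^2$, and put
$W=\sum e(u_j)$. In every small ball $B\Subset\Omega$,
\[
\Gamma_BW\le\tfrac12\osc_B\rho+M^2\sup\Gamma_B(U_-+1).
\]
If $\rho$ is continuous, then $W\in\Kl(\Omega)$ and every $|u_j|$ is
continuous.
\end{lem}

\begin{proof}
Let $\rho_n$ and $W_n$ be the partial sums. By \eqref{sq},
$\frac12\Delta\rho_n\ge W_n-M^2(U_-+1)$. Apply \eqref{riesz}, bound
$\sup_B\rho_n$ by $\sup_B\rho$, and let $n\to\infty$. This proves the
inequality. If $\rho$ is continuous, (G1) gives $W\in\Kl$. Then
$\Delta|u_j|^2\in\Kl$ by \eqref{sq}, and Lemma~\ref{pot}(1) applies.
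\end{proof}

\begin{prop}\label{equi}
Let $A$ be normalized, let $\Omega$ be a neighborhood of $x$, and let
$\mathcal B$ be the set of $u\in Q_\loc(\Omega)$ with $|u|\le1$ and
$|\tau u|\le1$. The following limits, as $\delta\to0$, are uniform in
$u\in\mathcal B$.
\begin{enumerate}
\item[$(1)$] If $x\notin\Sigma$, then $\osc_{B(x,\delta)}u\to0$.
\item[$(2)$] If $x\in N$, then $\sup_{B(x,\delta)}|u|\to0$.
\end{enumerate}
\end{prop}

\begin{proof}
By Lemma~\ref{energy}, $\Gamma_Be(u)\le C$ in all small balls
$B=B(x,r)\Subset\Omega$, with $C$ independent of $u$ and $r$.

(1) The equation can be written as
\[
\Delta u=-2iA\cdot\nabla_Au+\big(U-|A|^2-i\dv A\big)u-\tau u .
\]
Put $V=|U|+|A|^2+|\dv A|+1$, which is Kato near $x$. The Schwarz
inequality gives
\[
\Gamma_B|\Delta u|\le2\big(\Gamma_B|A|^2\big)^{1/2}
\big(\Gamma_Be(u)\big)^{1/2}+\Gamma_BV\le\epsilon(r),
\]
where $\epsilon(r)$ is independent of $u$ and tends to $0$ with $r$. By
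(G3), $\osc_{B(x,\delta)}u\le2\epsilon(r)+C\delta/r$ for
$\delta\le r/2$. Let $\delta\to0$ and then $r\to0$.

(2) Put $m=\sup_{B(x,\delta)}|u|$. For $2\delta\le s\le r$,
Lemma~\ref{sub} gives $\av{|u|^2}_{B(x,s)}\ge cm^2-r^4$. By (G1) and the
definition of $\mu$, for small $r$,
\[
C\ge I(e(u);x,r)\ge c\int_{2\delta}^rs\,\mu(x,s)\av{|u|^2}_{B(x,s)}\,ds .
\]
Hence $m^2\le Cr^4+C\big(\int_{2\delta}^rs\mu(x,s)\,ds\big)^{-1}$. Again
let $\delta\to0$ and then $r\to0$.
\end{proof}

We turn to the points where the Wiener integral converges.

\begin{lem}\label{trial}
Let $B=B(x,r)$ be small and $\epsilon>r^2\mu(x,r)$. There is a Lipschitz
function $\phi$ on $\overline B$ with
\[
|\phi|\le1,\qquad r^2\av{e(\phi)}_B\le\epsilon,\qquad
\av{(1-|\phi|)^2}_B\le C\epsilon .
\]
\end{lem}

\begin{proof}
Choose a smooth $\phi_0$ with $\av{|\phi_0|^2}_B=1$ and
$r^2\av{e(\phi_0)}_B\le\epsilon$. By the Poincar\'e inequality,
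$|\phi_0|$ differs from its mean by at most $C\sqrt\epsilon$ in quadratic
mean. So this mean is within $C\sqrt\epsilon$ of $1$, and
$\av{(1-|\phi_0|)^2}_B\le C\epsilon$. Take
$\phi=\phi_0/\max(1,|\phi_0|)$. It has the same phase as $\phi_0$ and a
truncated modulus, so $e(\phi)\le e(\phi_0)$.
\end{proof}

The following estimate is the central one. It is essential that its
error term is linear in $\mu$.

\begin{lem}\label{decay}
There are $\sigma\in(0,1/4)$ and $C$ with the following property. Let
$B=B(x,r)$ be small, $u\in Q(B)$, $|u|\le M$, and $\tau u=\zeta u$ with
$\zeta\in\CC$. Then, with $V=U_-+|\zeta|$,
\begin{equation}\label{dec}
I(e(u);x,\sigma r)\le\tfrac12I(e(u);x,r)
+CM^2\big(w(x,r)+I(V;x,r)\big).
\end{equation}
\end{lem}

\begin{proof}
We may take $M=1$. Write $B_s=B(x,s)$ and
$E(s)=s^{2-\nu}\int_{B_s}e(u)$. It suffices to show that, for $s\le r$,
\begin{equation}\label{dec1}
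E(\sigma s)\le\tfrac12E(s)+C\Big(s^2\mu(x,s)+s^{2-\nu}\int_{B_s}V\Big),
\end{equation}
since integration with respect to $ds/s$ then gives \eqref{dec}.

Rescale the metric so that $s=1$, and put $E=E(1)$ and $v=\int_{B_1}V$.
Take $\epsilon>\mu(x,1)$ and $\phi$ from Lemma~\ref{trial}. Denote by
$e(\cdot,\cdot)$ the sesquilinear version of $e$. The equation reads
\begin{equation}\label{eqF}
\int e(u,\psi)=\int F\bar\psi,\qquad F=(U_-+\zeta)u,\quad|F|\le V .
\end{equation}
Put $h=\bar\phi u$. Then $|h|\le1$ and
\[
dh=\bar\phi\,\nabla_Au+u\,\overline{\nabla_A\phi},\qquad
\int_{B_1}|dh|^2\le C(E+\epsilon).
\]
Let $h_0=h_{B_1}$ be the harmonic function from (G3), and put
$\eta=h-h_0$. Then $\eta\in W^{1,2}_0(B_1)$ and $|\eta|\le2$. Since
$\eta$ is a limit in $W^{1,2}$ of uniformly bounded test functions, we
may take $\psi=\phi\eta$ in \eqref{eqF}. As
$\nabla_A(\phi\eta)=\phi\,d\eta+\eta\nabla_A\phi$, this gives
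\[
\int|d\eta|^2=\int dh\cdot d\bar\eta
=\int F\bar\phi\bar\eta-\int\bar\eta\,e(u,\phi)
+\int u\,\overline{\nabla_A\phi}\cdot d\bar\eta .
\]
The right-hand side is at most
$2v+C\sqrt{E\epsilon}+C\sqrt\epsilon\,\|d\eta\|_2$ in modulus. Hence
\[
\int_{B_1}|d\eta|^2\le CR,\qquad R:=v+\epsilon+\sqrt{E\epsilon}.
\]
Also $\sup_{B_{1/2}}|dh_0|^2\le C\int_{B_1}|dh_0|^2\le C(E+\epsilon)$.
Let $0<\sigma<1/4$ and $a=\av{h}_{B_{2\sigma}}$, so that $|a|\le1$. By
the Poincar\'e inequality,
\[
\int_{B_{2\sigma}}|h-a|^2\le C\sigma^2\int_{B_{2\sigma}}|dh|^2
\le C\sigma^{\nu+2}E+CR .
\]
Since $u-a\phi=(1-|\phi|^2)u+\phi(h-a)$, we obtain
\begin{equation}\label{exc}
\int_{B_{2\sigma}}|u-a\phi|^2\le C\sigma^{\nu+2}E+CR .
\end{equation}
Choose $\chi\in C_0^\infty(B_{2\sigma})$ with $0\le\chi\le1$, $\chi=1$ on
$B_\sigma$ and $|d\chi|\le C/\sigma$. Taking $\psi=\chi^2(u-a\phi)$ in
\eqref{eqF}, we find
\[
\int\chi^2e(u)=\int\chi^2e(u,a\phi)
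-2\int\chi\,\overline{(u-a\phi)}\,\nabla_Au\cdot d\chi
+\int F\chi^2\,\overline{(u-a\phi)} .
\]
By Cauchy's inequality,
\[
\int_{B_\sigma}e(u)\le C\Big(\epsilon+v
+\sigma^{-2}\int_{B_{2\sigma}}|u-a\phi|^2\Big).
\]
With \eqref{exc} this gives $E(\sigma)\le C\sigma^2E+C_\sigma R$, where
$C$ is independent of $\sigma$. Fix $\sigma$ with $C\sigma^2\le1/4$, use
$C_\sigma\sqrt{E\epsilon}\le E/4+C_\sigma^2\epsilon$, and let
$\epsilon\downarrow\mu(x,1)$. This proves \eqref{dec1}.
\end{proof}

\begin{prop}\label{nonv}
Let $x\notin N$ and $\zeta\in\CC$. In some ball $B$ centered at $x$ there
is a bounded $u\in Q(B)$ with $\tau u=\zeta u$ and
$\av{|u|^2}_{B(x,s)}\ge1/2$ for all sufficiently small $s$.
\end{prop}

\begin{proof}
Since $w(x,r)<\infty$, there is a sequence of radii $r\to0$ along which
$r^2\mu(x,2r)\to0$. The symbol $o(1)$ refers to this sequence. Put
$B=B(x,r)$, $B'=B(x,2r)$ and $V=U_-+|\zeta|$. Note that
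$r^2\av{V}_{B'}\le CI(V;x,4r)=o(1)$. Take $\phi$ from Lemma~\ref{trial}
on $B'$, with $\epsilon=o(1)$.

Let $Q_0$ be the closure of $C_0^\infty(B')$ in $Q(B')$. For small $r$
and $\psi\in Q_0$, inequality \eqref{fb} and the Poincar\'e inequality,
applied to $|\psi|$, give
\[
\int V|\psi|^2\le\tfrac12\int e(\psi),\qquad
\int|\psi|^2\le Cr^2\int e(\psi).
\]
By the Lax--Milgram lemma there is $\psi\in Q_0$ such that $u=\phi+\psi$
solves $\tau u=\zeta u$ in $B'$, and
$\int e(\psi)\le C\int_{B'}(e(\phi)+V)$. Therefore
\[
r^2\av{e(u)}_{B'}=o(1),\qquad\av{(1-|u|)^2}_{B'}=o(1).
\]
By Lemma~\ref{sub}, $|u|\le C$ in $B$, with $C$ independent of $r$. By
Lemma~\ref{energy} and (G1), $I(e(u);x,r)$ is finite. Moreover,
\[
I(e(u);x,r)\le I(e(u);x,\sigma r)+Cr^2\av{e(u)}_B .
\]
Combining this with \eqref{dec}, we get $I(e(u);x,r)=o(1)$.

Now put $h=|u|^2$. By \eqref{sq}, $|\Delta h|\le2e(u)+CV$ in $B$. So
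(G2) gives
\[
\sup_{0<s\le r}\av{\Gamma_B|\Delta h|}_{B(x,s)}=o(1).
\]
Since $\av{|h-1|}_B=o(1)$, it follows from (G3) that
$\av{|h_B-1|}_B=o(1)$. As $h_B$ is harmonic,
$\sup_{B(x,r/2)}|h_B-1|=o(1)$. Using (G3) once more, we obtain
$\av{h}_{B(x,s)}=1+o(1)$ uniformly in $s\le r/2$.
\end{proof}

Finally, we show that a single suitable solution forces the Kato
condition.

\begin{prop}\label{conv}
Let $A$ be normalized. Suppose that, near $x$, a function $u\in Q_\loc$
has bounded $\tau u$ and a continuous modulus which is positive at $x$.
Then $x\notin\Sigma$.
\end{prop}

\begin{proof}
We work in a small ball on which $\rho=|u|$ lies between two positive
constants. The function $u/\rho$ is in $W^{1,2}$ and has modulus one.
Such a function on a ball has the form $e^{-i\theta}$ with a real
$\theta\in W^{1,2}$, see~\cite{BZ}. Put $a=A-d\theta$. Then
\[
\nabla_Au=e^{-i\theta}(d\rho+i\rho a),\qquad
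e(u)=|d\rho|^2+\rho^2\big(|a|^2+U_+\big).
\]
By Lemma~\ref{energy}, $e(u)\in\Kl$. So $|d\rho|^2$, $|a|^2$ and $U_+$
belong to $\Kl$. Test the equation with $\phi u/\rho^2$, for real
$\phi\in C_0^\infty$, and take imaginary parts. The result is
\[
-\dv a=2\rho^{-1}a\cdot d\rho+\Im(\tau u/u)\in\Kl .
\]
Hence $\Delta\theta=\dv A-\dv a\in\Kl$, and $\theta$ is continuous by
Lemma~\ref{pot}(1). Since
$\Delta(\theta^2)=2|d\theta|^2+2\theta\Delta\theta$, Lemma~\ref{pot}(2)
gives $|d\theta|^2\in\Kl$. Thus $|A|^2\le2|a|^2+2|d\theta|^2$ is in $\Kl$
as well.
\end{proof}

\section{Norm estimates for the kernels}\label{sec3}

In this section only \eqref{adm} is assumed. For $\lambda\ge1$ let
$\Pi_\lambda$ be the spectral projection of $H$ for $[-\lambda,\lambda]$,
and let $\mathcal H_\lambda$ be its range.

\begin{lem}\label{bern}
Let $u\in\mathcal H_\lambda$ and $r=(2\lambda)^{-1/2}$, and suppose that
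$B=B(x,r)$ is small. Then
\begin{equation}\label{b1}
\sup\nolimits_{B(x,r/2)}|u|\le C\lambda^{\nu/4}
\sum_{m\ge0}(2\lambda)^{-m}\|H^mu\|_{L^2(B)} .
\end{equation}
Consequently, for every compact $K$ and all $\lambda\ge1$,
\begin{equation}\label{b2}
\|1_K\Pi_\lambda\|_{2,\infty}\le C\lambda^{\nu/4}.
\end{equation}
If $X$ has bounded geometry and $U_-\in\mathcal K(X)$, then \eqref{b2}
holds with $K=X$.
\end{lem}

\begin{proof}
We have $\|H^mu\|_2\le\lambda^m\|u\|_2$. By \eqref{cacc}, the series
$S=\sum_m(2\lambda)^{-m}|H^mu|$ therefore converges in $W^{1,2}_\loc$.
By \eqref{kato}, $-\Delta S\le(U_-+2\lambda)S$, and Lemma~\ref{sub} gives
\eqref{b1}. This implies \eqref{b2} for large $\lambda$. The remaining
$\lambda$ follow because $\mathcal H_\lambda$ increases with $\lambda$.
\end{proof}

Let $f$ be a bounded Borel function vanishing outside
$[-\lambda,\lambda]$. Then $f(H)=\Pi_\lambda f(H)\Pi_\lambda$, so
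\eqref{b2} and its dual bound $\|1_Kf(H)1_K\|_{1,\infty}$. Hence $f(H)$
has a locally bounded kernel $F$, and
\begin{equation}\label{b3}
|F|\le C\lambda^{\nu/2}\sup|f|\quad\text{a.e.\ on }K\times K .
\end{equation}

\begin{thm}\label{off}
Let $f(\xi)=g(\xi/\lambda)$ with $g\in C_0^\infty(-1,1)$ and
$\lambda\ge1$. For every integer $n\ge1$, the kernel of $f(H)$ satisfies,
a.e.\ on $K\times K$,
\[
|F(x,y)|\le C_n\|g\|_{C^{n+2}}\,\lambda^{\nu/2}
\big(1+\lambda^{1/2}d(x,y)\big)^{-n}.
\]
\end{thm}

\begin{proof}
Fix $x\ne y$ in $K$ and put $\delta=\min(d(x,y),r_K)/4$, so that
$\delta\ge c\,d(x,y)$. In view of \eqref{b3} we may assume
$\lambda^{1/2}\delta>1$. Let $1_x$ and $1_y$ be the indicators of
$B(x,\delta)$ and $B(y,\delta)$.

Let $|z|\le2\lambda$, $\Im z\ne0$, and $u=(H-z)^{-1}1_y\psi$. Then
$\tau u=zu$ in $B(x,2\delta)$. Take a cutoff $0\le\chi\le1$ supported in
this ball, with $|d\chi|\le C/\delta$. By \eqref{cacc},
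$\|\chi\nabla_Au\|_2\le C\lambda^{1/2}\|u\|_{L^2(\supp\chi)}$. The
imaginary part of \eqref{test} now gives
\[
|\Im z|\,\|\chi u\|_2^2\le C\lambda^{1/2}\delta^{-1}
\|u\|^2_{L^2(\supp\chi)} .
\]
Using $2n$ nested cutoffs, we obtain
\[
\|1_x(H-z)^{-1}1_y\|_{2,2}\le C_n\,\lambda^{n/2}\delta^{-n}|\Im z|^{-n-1}.
\]
The function $f$ has an extension $\tilde f$ supported in
$|z|\le2\lambda$ with
$|\bar\partial\tilde f|\le C_n\|g\|_{C^{n+2}}\lambda^{-n-2}|\Im z|^{n+1}$.
The Helffer--Sj\"ostrand formula \cite[\S2.2]{Dav} states that $f(H)$ is
the integral over $\CC$ of $\pi^{-1}\bar\partial\tilde f(z)(H-z)^{-1}$.
Therefore
\begin{equation}\label{hs}
\|1_xf(H)1_y\|_{2,2}\le C_n\|g\|_{C^{n+2}}(\lambda^{1/2}\delta)^{-n}.
\end{equation}
Put $r=(2\lambda)^{-1/2}<\delta$. Apply \eqref{b1} at $x$, pass to
adjoints, and apply it at $y$. We find that, a.e.\ on
$B(x,r/2)\times B(y,r/2)$,
\[
|F|\le C\lambda^{\nu/2}\sum_{l,m\ge0}(2\lambda)^{-l-m}
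\|1_xH^{l+m}f(H)1_y\|_{2,2}.
\]
The function $(2\lambda)^{-k}\xi^kf(\xi)$ arises from $2^{-k}t^kg(t)$,
whose $C^{n+2}$-norm is at most
$C_n2^{-k}(1+k)^{n+2}\|g\|_{C^{n+2}}$. So \eqref{hs} can be summed over
$l$ and $m$, and the theorem follows.
\end{proof}

Fix $\beta_0\in C_0^\infty(-1,1)$ equal to $1$ on $[-1/2,1/2]$. For
$j\ge1$ put $\beta_j(\xi)=\beta_0(2^{-j}\xi)-\beta_0(2^{1-j}\xi)$, so
that $\sum_{j\ge0}\beta_j=1$. A bounded Borel function $f$ on $\spec H$
is called a \emph{symbol of order $-\kappa$} if, for large $|\xi|$, it
agrees with a smooth function satisfying
$|f^{(n)}(\xi)|\le C_n|\xi|^{-\kappa-n}$ for all $n\ge0$. An example is
$(\xi-\zeta)^{-\kappa}$ with $\zeta\in\res H$.

\begin{corol}\label{symb}
Let $f$ be a symbol of order $-\kappa<0$, and let $F_j$ be the kernel of
$(f\beta_j)(H)$. The series $\sum F_j$ converges in
$L^1_\loc(X\times X)$ and in $L^\infty_\loc((X\times X)\setminus D)$, and
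its sum is the kernel of $f(H)$. On a compact set disjoint from $D$, the
sum is bounded in terms of $\sup|f|$ and finitely many of the constants
$C_n$.
\end{corol}

\begin{proof}
For large $j$, Theorem~\ref{off} gives
$|F_j|\le C2^{j(\nu/2-\kappa)}(1+2^{j/2}d(x,y))^{-n}$ on $K\times K$.
Take $n>\nu$. For the finitely many other $j$ use \eqref{b3}.
\end{proof}

\begin{corol}\label{nonv2}
If $x\notin N$, there are $\lambda$ and $u\in\mathcal H_\lambda$ with
$\liminf_{s\to0}\av{|u|^2}_{B(x,s)}>0$.
\end{corol}

\begin{proof}
Take the solution from Proposition~\ref{nonv} with $\zeta=0$, and
multiply it by a cutoff equal to $1$ near $x$. By \eqref{cut}, the
product $v$ lies in $\dom H$, and $Hv$ has compact support not containing
$x$. For $j\ge1$ we have $\beta_j(H)v=(\xi^{-1}\beta_j)(H)Hv$. By
Theorem~\ref{off}, this function is $O(2^{-j})$ uniformly in a fixed
neighborhood of $x$. So $v=\sum\beta_j(H)v$ converges uniformly there,
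and a long enough partial sum is the required $u$.
\end{proof}

\section{Continuity of the kernels}\label{sec4}

For a Borel function $f$ on $\spec H$, let $f_0$ be its restriction to
$|\xi|\le1$, and let $f_j$, $j\ge1$, be its restriction to
$2^{j-1}<|\xi|\le2^j$. We extend these functions by zero and put
$b_j=\sup|f_j|$.

\begin{thm}\label{main}
Let $X$ be any connected Riemannian manifold, let $A$ and $U$ satisfy
\eqref{adm}, let $A$ be normalized, and let $H$ be any realization of
\eqref{H}. The following conditions are equivalent.
\begin{itemize}
\item[\rm(a)] $\Sigma=N$; that is, \eqref{crit} holds at every point.
\item[\rm(b)] $N$ is closed, and $w(x,r)\to0$ as $r\to0$, locally
uniformly in $X\setminus N$.
\item[\rm(c)] For some $\zeta\in\res H$, the function
$|G(\cdot,\cdot;\zeta)|$ is continuous in $(X\times X)\setminus D$.
\end{itemize}
If $H$ is semibounded, they are also equivalent to the following.
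\begin{itemize}
\item[\rm(d)] For some $t>0$, the function $|P(\cdot,\cdot;t)|$ is
continuous in $X\times X$.
\end{itemize}
When these conditions hold, so do the following assertions.
\begin{enumerate}
\item[$(1)$] If $\sum2^{j\nu/2}b_j<\infty$, then $f(H)$ has a kernel $F$
continuous in $X\times X$, and $|F|\le C\sum2^{j\nu/2}b_j$ on
$K\times K$. This covers the spectral projections for bounded Borel sets
and all $f$ with $|f(\xi)|\le b(1+|\xi|)^{-\kappa}$, $\kappa>\nu/2$.

\item[$(2)$] If $\sum2^{j\nu/2}b_j^2<\infty$, then $f(H)$ has a kernel
$F$ such that $x\mapsto F(x,\cdot)$ is continuous from $X$ to $L^2(X)$,
and $\|F(x,\cdot)\|_2^2\le C\sum2^{j\nu/2}b_j^2$ on $K$. The range of
$f(H)$ consists of continuous functions. This covers
$(H-\zeta)^{-\kappa}$ for $\kappa>\nu/4$. All eigenfunctions of $H$ are
continuous.

\item[$(3)$] If $H$ is semibounded, then $P$ is jointly continuous in
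$X\times X\times(0,\infty)$, and $P(x,x;t)=0$ if and only if $x\in N$.

\item[$(4)$] For every symbol $f$ of negative order, the kernel of $f(H)$
is continuous in $(X\times X)\setminus D$. This covers
$G^{(\kappa)}(\cdot,\cdot;\zeta)$ for all $\kappa>0$ and all
$\zeta\in\res H$.

\item[$(5)$] For an integer $k\ge1$, the function
$\zeta\mapsto G^{(k)}(x,y;\zeta)$ is holomorphic in $\res H$, with
derivative $kG^{(k+1)}(x,y;\zeta)$. This holds for $x\ne y$, and also for
$x=y$ if $k>\nu/2$.

\item[$(6)$] The kernels in $(1)$, $(3)$ and $(4)$ vanish when $x\in N$
or $y\in N$.

\item[$(7)$] If $X$ has bounded geometry and $U_-\in\mathcal K(X)$, the
bounds in $(1)$ and $(2)$ hold with $K=X$. In particular, the
eigenfunctions are bounded.
\end{enumerate}
\end{thm}

\begin{proof}
We first deduce (1)--(7) from (a). Let $u$ range over the unit ball of
$\mathcal H_\lambda$. By \eqref{b2}, the functions $u$ and $Hu$ are
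locally bounded, uniformly in $u$. By (a), Proposition~\ref{equi} applies
at every point. So these $u$ have continuous representatives, which are
equicontinuous and vanish on $N$. As in \cite[\S B.7]{Sim}, we represent
the evaluation functionals by vectors: there is a norm continuous map
$k_\lambda:X\to\mathcal H_\lambda$ with
\[
u(x)=\langle k_\lambda(x),u\rangle,\qquad
\|k_\lambda(x)\|_2\le C\lambda^{\nu/4}\ \text{ on }K,\qquad
k_\lambda=0\ \text{ on }N .
\]
The scalar product is antilinear in its first argument. For bounded
compactly supported $\psi$ we have
$\Pi_\lambda\psi=\int k_\lambda(y)\psi(y)\,dy$. Hence, if $f$ is bounded
and vanishes outside $[-\lambda,\lambda]$, then $f(H)$ has the continuous
kernel
\begin{equation}\label{ker}
F(x,y)=\langle k_\lambda(x),f(H)k_\lambda(y)\rangle .
\end{equation}

(1) Apply \eqref{ker} to $f_j$ with $\lambda=2^j$. The resulting series
converges uniformly on $K\times K$.

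(2) The vectors $f_j(H)^*k_{2^j}(x)$ are mutually orthogonal, and their
norms are at most $C2^{j\nu/4}b_j$ on $K$. Their sum $k(x)$ is therefore
continuous in $x$. We have $f(H)\psi(x)=\langle k(x),\psi\rangle$, so
$F(x,\cdot)=\overline{k(x)}$. Each eigenfunction lies in some
$\mathcal H_\lambda$.

(3) Since $\spec H$ is bounded below, the map $t\mapsto e^{-t\xi}$ is
continuous for the norm $\sum2^{j\nu/2}b_j$. So (1) gives joint
continuity. If $x\notin N$, then $k_\lambda(x)\ne0$ for some $\lambda$ by
Corollary~\ref{nonv2}, and
$P(x,x;t)\ge e^{-t\lambda}\|k_\lambda(x)\|_2^2>0$. For $x\in N$ see (6).

(4) The kernels $F_j$ in Corollary~\ref{symb} are continuous by
\eqref{ker}, and their series converges locally uniformly off $D$.

(5) The difference quotients of $(\xi-\zeta)^{-k}$ with respect to
$\zeta$ converge to $k(\xi-\zeta)^{-k-1}$, uniformly on $\spec H$ and in
all the seminorms of symbols of order $-k$. Apply Corollary~\ref{symb}
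if $x\ne y$, and the bound in (1) if $k>\nu/2$.

(6) Each of these kernels is a pointwise limit of kernels of the form
\eqref{ker}, which vanish if $x\in N$ or $y\in N$.

(7) This follows from the last assertion of Lemma~\ref{bern}.

\medskip

Thus (a) implies (c), and also (d) if $H$ is semibounded. It implies (b)
by \eqref{wI}, since $\Sigma$ is closed. To prove the converse
implications, fix $x\notin N$. We must show that $x\notin\Sigma$. In each
case we produce a function to which Proposition~\ref{conv} applies.

\medskip

Assume (b), and take $u$ from Proposition~\ref{nonv} with $\zeta=0$. Let
$B_0$ be a ball centered at $x$ whose closure lies in the domain of $u$
and misses $N$. Put $J(r)=\sup_{y\in B_0}I(e(u);y,r)$. This function is
nondecreasing, and it is finite for small $r$ by Lemma~\ref{energy}. By
\eqref{dec} and (b), $J(\sigma r)\le J(r)/2+o(1)$ as $r\to0$. Hence
$J(r)\to0$, so $e(u)\in\Kl(B_0)$. By \eqref{sq} and Lemma~\ref{pot}(1),
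$|u|$ is continuous in $B_0$. It is positive at $x$ by the choice of $u$.

\medskip

Assume (c). Take $u$ from Proposition~\ref{nonv} for this $\zeta$, and a
cutoff $\chi$ equal to $1$ near $x$. By \eqref{cut}, the function
$\psi=(H-\zeta)(\chi u)$ is supported in a compact set $L$ not containing
$x$. It is nonzero because $\zeta\in\res H$. Choose an orthonormal basis
$(\psi_j)$ of $L^2(L)$ with $\psi_1$ proportional to $\psi$, and put
$u_j=(H-\zeta)^{-1}\psi_j$. Near $x$ we have $\tau u_j=\zeta u_j$ and, by
Parseval's identity,
\[
\sum_j|u_j(x')|^2=\int_L|G(x',y;\zeta)|^2\,dy\quad\text{for a.e. }x'.
\]
The right-hand side is continuous near $x$. By Lemma~\ref{energy}, so is
$|u_1|$. But near $x$ the function $u_1$ is a nonzero multiple of $u$, so
its modulus is positive at $x$.

\medskip

Assume (d), and let $p$ be the continuous representative of
$|P(\cdot,\cdot;t)|$. Take $u\in\mathcal H_\lambda$ from
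Corollary~\ref{nonv2}. Choose an orthonormal basis $(\psi_j)$ of $L^2(X)$
with $\psi_1$ proportional to $e^{tH/2}u$, and put
$u_j=e^{-tH/2}\psi_j$. Dyadic summation of \eqref{b2} shows that
$1_Ke^{-tH/2}$ and $1_KHe^{-tH/2}$ are bounded from $L^2$ to $L^\infty$.
Therefore $\sum|u_j|^2$ and $\sum|Hu_j|^2$ are locally bounded, and
\[
P(y,y';t)=\sum_ju_j(y)\overline{u_j(y')}\quad\text{a.e.}
\]
Let $y$ be a Lebesgue point of the $\ell^2$-valued function $(u_j)$.
Averaging $|P|$ over $B(y,s)\times B(y,s)$ and letting $s\to0$, we get
$\sum|u_j(y)|^2=p(y,y)$. Thus $\sum|u_j|^2$ is continuous. By
Lemma~\ref{energy}, $|u_1|$ is continuous, and $u_1$ is a nonzero
multiple of $u$. This completes the proof.
\end{proof}

The normalization of $A$ can be removed as follows.

\begin{corol}\label{any}
Assume only \eqref{adm}. Write $A=A'+d\theta$ with $A'$ normalized and
$\theta\in W^{1,2}_\loc(X)$ real.
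\begin{enumerate}
\item[$(1)$] Conditions {\rm(b)} and {\rm(c)}, and {\rm(d)} for
semibounded $H$, are still equivalent. If they hold, the operator
$e^{i\theta}He^{-i\theta}$ has properties $(1)$--$(7)$ of
Theorem~\ref{main}. If they fail, neither the Green function nor the heat
kernel is continuous in any gauge.
\item[$(2)$] These conditions hold, with $N=\emptyset$, whenever
$|A|^2+U_+\in\Kl(X)$. No hypothesis on $\dv A$ is needed.
\item[$(3)$] The heat kernel of a semibounded $H$ is itself continuous if
and only if {\rm(b)} holds and $\theta$ is continuous in $X\setminus N$.
\end{enumerate}
\end{corol}

\begin{proof}
Conditions (b), (c) and (d) are gauge invariant, which gives (1). Item
(2) follows from \eqref{wI}.

For (3), let $P'$ be the heat kernel of $e^{i\theta}He^{-i\theta}$, so
that $P(x,y;t)=e^{-i\theta(x)}P'(x,y;t)e^{i\theta(y)}$. Sufficiency
follows from items (3) and (6) of the theorem. Conversely, let $P$ be
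continuous. Then (b) holds, so $P'$ is continuous, and it is nonzero near
$(x,x)$ for $x\notin N$. By Fubini's theorem $e^{i\theta}$ is continuous
near such an $x$. A local continuous branch of its argument belongs to
$W^{1,2}$. It differs from $\theta$ by a $W^{1,2}$-function with values
in $2\pi\mathbb Z$, which is constant on a ball.
\end{proof}

\begin{rem}
In the setting of~\cite{BGP}, the manifold has bounded geometry, $A$ is
smooth, and H\"older's inequality gives $U_+\in\Kl(X)$ and
$U_-\in\mathcal K(X)$. So $\Sigma=\emptyset$, and Theorem~\ref{main}
contains the main theorem of that paper. The same conclusions hold for
all $U$ with $U_+\in\Kl(X)$ and $U_-\in\mathcal K(X)$. For these, the
form $q$ is semibounded, because \eqref{fb} holds uniformly on $X$.
\end{rem}

\section{Concluding remarks}\label{sec5}

The second alternative in \eqref{crit} can be produced by a magnetic
field alone. In $\RR^\nu$, $\nu\ge3$, take $U=0$ and
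\[
A=\alpha|x|^{-2}(x_1\,dx_2-x_2\,dx_1),\qquad\alpha\ne0 .
\]
Then $\dv A=0$, $\Sigma=\{0\}$ and $\mu(0,r)=r^{-2}\mu(0,1)$. If
$\mu(0,1)$ were zero, a weak limit of the functions from
Lemma~\ref{trial} would satisfy $|\phi|=1$ and $\nabla_A\phi=0$. This is
impossible since $dA\ne0$. Hence $N=\{0\}$, and the kernels are
continuous. Likewise, for $A=0$ and
$U=|x|^{-2}|\log|x||^{-\gamma}$ near the origin, the first alternative
holds if $\gamma>1$ and the second if $\gamma\le1$.

The criterion also gives the critical Lebesgue exponent for $A$. Let
$\nu\ge2$ and $U_+\in\Kl$. If $A\in L^p_\loc$ with $p>\nu$, then
$|A|^2\in\Kl$. By elliptic regularity the function $\theta$ of
Subsection~\ref{gauge} lies in $W^{1,p}_\loc$, so it is continuous, and
the kernels are continuous in the original gauge.

For $p=\nu$ this fails. Fix a smooth divergence-free form $a\ne0$ with
compact support in $\{1/2<|x|<1\}$, and let $x_k=(2^{-k},0,\dots,0)$,
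$k\ge1$. Add up the $n$ forms whose components are
$r^{-1}a((x-x_k)/r)$, with $r=2^{-k-2-l}$ and $0\le l<n$. Their supports
are disjoint, so the sum $S$ has $\|S\|_\nu=n^{1/\nu}\|a\|_\nu$. On the
other hand, $I(|S|^2;x_k,2^{-k})$ is at least $cn$ if $\nu\ge3$, and at
least $cn^2$ if $\nu=2$. For large $n$, a suitable multiple $A_k$ of $S$
therefore satisfies
\[
\supp A_k\subset B(x_k,2^{-k-2}),\qquad\|A_k\|_\nu\le2^{-k},\qquad
I(|A_k|^2;x_k,2^{-k})\ge1 .
\]
The form $A=\sum A_k$ is divergence-free, belongs to $L^\nu$, and is
smooth away from the origin. Take $U=0$. The last inequality shows that
$0\in\Sigma$. By H\"older's inequality,
$I(|A|^2;0,1)\le C\sum k\|A_k\|_\nu^2<\infty$, so $0\notin N$ by
\eqref{wI}. Thus the heat kernel of $-\Delta_A$ is discontinuous in every
gauge. The same argument, with zero vector potential and the scalar
potential $|A|^2\in L^{\nu/2}$, shows that the exponent $p>\nu/2$
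in~\cite{BGP} cannot be lowered.

The summability condition in Theorem~\ref{main}(1) is sharp as well. For
$-\Delta$ in $\RR^\nu$ and a bounded nonincreasing $f\ge0$, the kernel is
continuous exactly when $\int_0^\infty f(\xi)\xi^{\nu/2-1}d\xi<\infty$,
and this is the same as $\sum2^{j\nu/2}b_j<\infty$.

The one assumption in \eqref{adm} that goes beyond local integrability is
$U_-\in\Kl$. For purely attractive potentials it is necessary, by a
classical argument. Let $A=0$ and $U\le0$, with $U$ form bounded with
relative bound less than one, and let $H$ be the form sum. Suppose that
$G(\cdot,\cdot;E)$ is continuous off $D$ for some $E<\inf\spec H$. Take a
nonzero $\psi\ge0$ in $C_0^\infty$ which vanishes near $x$. Then
$u=(H-E)^{-1}\psi\ge(-\Delta-E)^{-1}\psi$ is positive and continuous near
$x$, and $\Delta(-u)=U_-u+Eu$ there. By Lemma~\ref{pot}(2), $U_-$ is Kato
near $x$.

We do not have a criterion when a negative part outside the Kato class is
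compensated by $U_+$ or by the magnetic field. Nor do we treat bundles of
higher rank, since Lemma~\ref{decay} and Proposition~\ref{conv} use that
the solutions are scalar.

\end{document}
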